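\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\eu}[2]{\langle #1,#2\rangle_Q}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
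\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Exact stability thresholds for plethysms]
{Exact stability thresholds for plethysms of Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Boeck, Paget and Wildon gave sufficient conditions for the multiplicities
$\langle s_\nu\circ s_\mu,s_\lambda\rangle$, where $\nu$ runs over the
partitions of $n$, to be unchanged when columns are added to, or parts are
inserted into, $\mu$ and $\lambda$. We replace both with necessary and
sufficient conditions. In each case the exact threshold of stability is an
explicit minimum over Horn's inequalities; the bound of Brion and
de Boeck--Paget--Wildon is one term in this minimum. More generally, along every
direction in which the multiplicities have a non-zero finite limit, they stop
changing at their first simultaneous non-zero repetition, and after at most
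$|\lambda|$ steps. For a fixed number of rows we show that the threshold for each
single $\nu$ with non-zero limit is within a constant of the common threshold
and, apart from small ranks, equal to it outside finitely many hyperplanes.
Computing the threshold for a single $\nu$ in all cases is NP-hard.
\end{abstract}

\maketitle

\section{Introduction}

The plethysm coefficient $\langle s_\nu\circ s_\mu,s_\lambda\rangle$ is the
multiplicity of the Schur function $s_\lambda$ in $s_\nu\circ s_\mu$. No general
combinatorial rule for these numbers is known \cite[Problem~9]{Stanley}, and
much of what can be said about them comes from stability theorems, which reduce
a coefficient to one with smaller labels. Two such results are Theorems~1.1
and~1.2 of de Boeck, Paget and Wildon \cite{dBPW}. The second states that if
$\nu$ is a partition of $n$ then
$\langle s_\nu\circ s_{\mu+N(1^r)},s_{\lambda+N(n^r)}\rangle$ is weakly
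increasing in $N$, and constant once
\begin{equation}\label{eq:old}
N\ge n(\mu_1+\cdots+\mu_{r-1})+(n-1)\mu_r+\mu_{r+1}-(\lambda_1+\cdots+\lambda_r).
\end{equation}
Here we find the exact range in which each of these two theorems holds, and then
ask how much more is true for one $\nu$ at a time.

We write $\Par(k)$ for the set of partitions of $k$, and $\ell(\lambda)$ and
$\lambda'$ for the length and conjugate of $\lambda$. Sums and multiples of
partitions are taken part by part, padding with zeros, and $\sqcup$ denotes the
union of multisets of parts. Let $\N=\{1,2,\ldots\}$, let $\N_0=\N\cup\{0\}$ and
let $[k]=\{1,\ldots,k\}$. Given $J=\{j_1<\cdots<j_s\}\subset\N$, set
\[ \lambda(J)=\sum_{j\in J}\lambda_j,\qquad \tau(J)=(j_s-s,\ldots,j_1-1). \]
Throughout, $n\ge 2$, $\mu\in\Par(m)$ and $\lambda\in\Par(mn)$.

\begin{definition}
A \emph{Horn tuple} is a tuple $(J_1,\ldots,J_n;J)$ of finite subsets of $\N$, all
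of the same size, such that
$\langle s_{\tau(J_1)}\cdots s_{\tau(J_n)},s_{\tau(J)}\rangle\ne0$.
\end{definition}

\begin{theorem}\label{thm:columns}
Let $r\in\N$. Obtain $\widehat\mu$ from $\mu$ by deleting $\mu_r$, and
$\widehat\lambda$ from $\lambda$ by deleting $\lambda_{r+1}$. Suppose that the
coefficients
\[ \langle s_\nu\circ s_{\mu+N(1^r)},s_{\lambda+N(n^r)}\rangle
\qquad(\nu\in\Par(n),\ N\in\N_0) \]
are not all zero, and let $M\in\N_0$. They are independent of $N\ge M$ for every
$\nu$ if and only if
\[ M\ge\min\bigl(\widehat\mu(J_1)+\mu(J_2)+\cdots+\mu(J_n)-\widehat\lambda(J)\bigr), \]
where the minimum is over the Horn tuples such that
\[ |J_1\cap[r-1]|+|J_2\cap[r]|+\cdots+|J_n\cap[r]|=n\,|J\cap[r]|-1. \]
\end{theorem}

It is enough to use subsets of $[d-1]$, where
$d=\max(\ell(\mu),\ell(\lambda),r+1)$. Taking every set to be $[r]$ gives
\eqref{eq:old}. Taking every set to be $[s]$ for large $s$, or taking
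$J_1=J=\{r\}$ and all other sets to be $\{1\}$, gives the further sufficient
conditions
\begin{equation}\label{eq:new}
N\ge\lambda_{r+1}-\mu_r,\qquad N\ge(n-1)\mu_1+\mu_{r+1}-\lambda_r .
\end{equation}
Corollary~\ref{cor:test} recasts the whole criterion as one positivity test.

\begin{theorem}\label{thm:parts}
Let $r\in\N$. Obtain $\widetilde\mu$ from $\mu'$ by deleting $\mu'_r$, and
$\widetilde\lambda$ from $\lambda'$ by deleting
$\lambda'_1,\ldots,\lambda'_{n-1}$ and $\lambda'_{nr+1}$. Suppose that the
coefficients
\[ \langle s_\nu\circ s_{(r^N)\sqcup\mu},s_{((nr)^N)\sqcup\lambda}\rangle
\qquad(\nu\in\Par(n),\ N\in\N_0) \]
are not all zero, and let $M\in\N_0$. They are independent of $N\ge M$ for every
$\nu$ if and only if
\[ M\ge\min\bigl(\widetilde\mu(J_1)+\cdots+\widetilde\mu(J_n)-\widetilde\lambda(J)\bigr), \]
where the minimum is over the Horn tuples such that
\[ |J_1\cap[r-1]|+\cdots+|J_n\cap[r-1]|=|J\cap[n(r-1)+1]|-1. \]
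\end{theorem}

The tuple with $J_i=\{r\}$ for all $i$ and $J=\{n(r-1)+1\}$ shows that
\begin{equation}\label{eq:insert}
\langle s_\nu\circ s_{(r)\sqcup\mu},s_{(nr)\sqcup\lambda}\rangle
=\langle s_\nu\circ s_\mu,s_\lambda\rangle
\quad\text{whenever }\lambda'_{nr}\ge n\mu'_{r+1}.
\end{equation}
Theorem~1.1 of \cite{dBPW} is the case $\mu'_{r+1}=0$.

The remaining theorems need more notation. Call a pair of partitions
$(\rho,\kappa)$ a \emph{stable direction} if $\langle s_\rho^n,s_\kappa\rangle=1$.
By Remark~\ref{rem:directions}, no other pair gives a non-zero finite limit. For
a stable direction, $s_\kappa$ appears in exactly one of $s_{(n)}\circ s_\rho$
and $s_{(1^n)}\circ s_\rho$. Let $\nu^{(N)}=\nu'$ if it appears in the latter and
$N$ is odd, and let $\nu^{(N)}=\nu$ otherwise. Put
\[ a_N(\nu)=\langle s_{\nu^{(N)}}\circ s_{\mu+N\rho},s_{\lambda+N\kappa}\rangle,
\qquad c_N=\langle s_{\mu+N\rho}^n,s_{\lambda+N\kappa}\rangle. \]
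Thus $c_N=\sum_\nu\chi^\nu(1)a_N(\nu)$, where $\chi^\nu$ is the irreducible
character of $S_n$ labelled by $\nu$. Let $L_\nu$ be the least element of $\N_0$
from which $a_N(\nu)$ is constant, and let $L=\max_\nu L_\nu$.
Theorem~\ref{thm:columns} computes $L$ for the direction $((1^r),(n^r))$. After
conjugating all partitions, Theorem~\ref{thm:parts} computes it for
$((1^r),(1^{nr}))$.

\begin{theorem}\label{thm:general}
Let $(\rho,\kappa)$ be any stable direction and suppose that some $c_N$ is
non-zero. Then $L$ is the least $N$ such that $c_N=c_{N+1}\ne0$. Moreover
$L\le mn$.
\end{theorem}

\begin{theorem}\label{thm:single}
Fix $n$, a stable direction $(\rho,\kappa)$ and $d\ge\max(2,\ell(\kappa))$. Let
$\mu$ and $\lambda$ vary over partitions with at most $d$ parts.
\begin{enumerate}
\item Suppose that $d\ge3$, and that $d\ge5$ if $n=2$. Outside finitely many
affine hyperplanes of the space
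$\{(\mu,\lambda)\in\R^d\times\R^d:\sum\lambda_k=n\sum\mu_k\}$, we have $L_\nu=L$
for every $\nu\in\Par(n)$.
\item There is a constant $K$, independent of $\mu$ and $\lambda$, such that
$L-K\le L_\nu\le L$ whenever the sequence $a_N(\nu)$ is not identically zero.
\item If all parts of $\mu$ and $\lambda$ are even then $L_{(n)}=L$.
\end{enumerate}
\end{theorem}

The constant $K$ is not made explicit, and we do not determine $L_\nu$ exactly on
the exceptional hyperplanes. There is an obstruction to doing so in general. The
threshold in Theorem~\ref{thm:columns} can be computed in polynomial time
(Remark~\ref{rem:poly}), but unless $\mathrm{P}=\mathrm{NP}$ this is false for
$L_\nu$.

\begin{theorem}\label{thm:hard}
Given $n$, $\mu$ and $\lambda$ in unary, it is NP-hard to decide whether the
sequence $\langle s_{(n)}\circ s_{\mu+(N)},s_{\lambda+(nN)}\rangle$, $N\in\N_0$,
is non-constant.
\end{theorem}

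\begin{example}\label{ex:intro}
We compare Theorem~\ref{thm:columns} with \eqref{eq:old} in three cases.

(a) Let $r=1$, $\mu=(m)$ and $\ell(\lambda)\le n$. The condition on the Horn tuple
says that $J_2,\ldots,J_n,J$ all contain $1$. We are therefore minimizing
$(n-1)m-\widehat\lambda(J)$, and $L=\max(0,\lambda_2-m)$. For $\lambda=(m^n)$ this
is $0$, while \eqref{eq:old} requires $N\ge(n-2)m$. If instead $m=n-1$ and
$\lambda=\bigl(\binom n2,\binom n2\bigr)$ then $L=\binom{n-1}2$. In this case
$L_{(1^n)}=0$, because $\lambda+(nN)$ is the highest weight of
$\bigwedge^n\Sym^{m+N}\C^2$ and has multiplicity one. So the exceptions in
Theorem~\ref{thm:single} do occur.

(b) Let $n=r=2$, $\mu=(2t,t,t)$ and $\lambda=(2t,2t,2t,2t)$. Then \eqref{eq:old}
requires $N\ge 2t$, while \eqref{eq:new} gives $L\le t$. For $t=1$ the
Littlewood--Richardson rule gives $c_0=1$ and $c_1=2$, so $L=1$. The minimum in
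the theorem is homogeneous, and hence $L=t$ for all $t$.

(c) Let $n=2$, $r=1$, $\mu=t(3,3)$ and $\lambda=t(5,4,2,1)$. All the conditions in
\eqref{eq:old} and \eqref{eq:new} read $N\ge t$. The Horn tuple
$(\{1,2\},\{1,3\};\{1,3\})$ shows that $L=0$.
\end{example}

\subsection*{Antecedents of the main theorems}

\subsubsection*{Theorems~\ref{thm:columns} and~\ref{thm:parts}}
Stability under the addition of columns is due to Carr\'e and Thibon \cite{CT}
for $r=1$ and to Brion \cite{Brion} in general. The bound \eqref{eq:old} is
Brion's, and \cite{dBPW} gives it an elementary proof. When $\nu=(n)$, $\mu=(m)$
and $r=1$, the sufficiency of the first condition in \eqref{eq:new} is shown in
\cite[\S5]{BIP}. The insertion theorem in \cite{dBPW} extends a result of Bruns,
Conca and Varbaro \cite{BCV}. Paget and Wildon \cite[Theorem~1.1]{PW} have since
proved stability, with explicit sufficient bounds, when both operations are
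applied together and the inner shape may be skew. They note that for the
addition of columns their bound is again \eqref{eq:old}. We do not consider skew
shapes.

\subsubsection*{Theorem~\ref{thm:general}}
That the sequences $a_N(\nu)$ are weakly increasing and eventually constant is
not new. It follows from the methods of Sam and Snowden \cite{SS} or Paradan
\cite{Paradan}, together with Fulton's conjecture that a
Littlewood--Richardson coefficient equal to $1$ remains so under dilation. This
conjecture was proved by Knutson, Tao and Woodward \cite{KTW}; it is the case
$\mu=\lambda=\varnothing$ of our theorem. Pelletier \cite{Pelletier} obtained
sufficient bounds for related sequences by geometric invariant theory. What we
add is the exact stopping rule and a bound independent of the direction.

\subsubsection*{Theorems~\ref{thm:single} and~\ref{thm:hard}}
The use of a sum of real squares in the proof of parts (ii) and (iii) of
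Theorem~\ref{thm:single} is borrowed from the proof of Weintraub's conjecture by
B\"urgisser, Christandl and Ikenmeyer \cite{BCI}. Theorem~\ref{thm:hard} is a
reduction from a theorem of Fischer and Ikenmeyer \cite{FI}.

\subsection*{Semi-invariants and orders of poles}

Following Derksen and Weyman \cite{DW}, we realize multiplicity spaces as spaces
of semi-invariants of a quiver. One step in a stable direction is multiplication
by a fixed polynomial $F$. The limiting space therefore consists of rational
functions with poles along $F=0$, and $L$ measures the greatest order of these
poles. We compute this order in \S\ref{sec:model} by extending a formula of
Schofield \cite{Schofield} from general representations to general points of a
hypersurface. The proof adapts arguments of Schofield and Crawley-Boevey
\cite{CB}. The idea of applying such arguments on the common zeros of a space of
semi-invariants comes from Belkale's proof of Fulton's conjecture \cite{Belkale};
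see also \cite{DW2,Sherman}. The main theorems are then proved in
\S\S\ref{sec:explicit}--\ref{sec:hard}.

\section{Background}

\subsection{Representations of quivers}

We work over $\C$. Let $Q$ be a finite quiver without oriented cycles. For a
dimension vector $\beta$, let $R(\beta)$ be the space of tuples $W$ of linear maps
$W_a:\C^{\beta_x}\to\C^{\beta_y}$, one for each arrow $a:x\to y$. The group
$\GL(\beta)=\prod_x\GL_{\beta_x}$ acts by $(uW)_a=u_yW_au_x^{-1}$. For
$V\in R(\alpha)$ and $W\in R(\beta)$, the map
\[ \partial_{V,W}:\bigoplus_x\Hom(V_x,W_x)\to\bigoplus_{a:x\to y}\Hom(V_x,W_y),
\qquad \phi\mapsto(W_a\phi_x-\phi_yV_a)_a \]
has kernel $\Hom(V,W)$ and cokernel $\Ext(V,W)$. Hence
\[ \dim\Hom(V,W)-\dim\Ext(V,W)=\eu\alpha\beta
:=\sum_x\alpha_x\beta_x-\sum_{a:x\to y}\alpha_x\beta_y. \]

Let $D\subseteq R(\beta)$ be closed and irreducible. Let $\Sub(D)$ be the set of
$\delta$ such that every $W\in D$ has a subrepresentation of dimension $\delta$.
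Having such a subrepresentation is a closed condition, so it suffices to check it
on a dense subset of $D$. Let $\hom(\alpha,D)$ be the least value of
$\dim\Hom(V,W)$ on $R(\alpha)\times D$. When $D=R(\beta)$ we write $\Sub(\beta)$
and $\hom(\alpha,\beta)$.

A \emph{weight} is a linear form $\sigma(\delta)=\sum_x\sigma_x\delta_x$ with
integer coefficients. With $\beta$ fixed, let $\SI_\sigma$ be the space of
polynomials $g$ on $R(\beta)$ such that $g(uW)=\prod_x\det(u_x)^{-\sigma_x}g(W)$.
If $\SI_\sigma\ne0$ then $\sigma(\beta)=0$. Since $\GL(\beta)$ is connected, the
factors of a non-zero semi-invariant are semi-invariants.

\begin{lemma}\label{lem:degenerate}
Let $g\in\SI_\sigma$ and let $S$ be a subrepresentation of $W$ of dimension
$\delta$. If $\sigma(\delta)>0$ then $g(W)=0$. If $\sigma(\delta)=0$ and
$g(W)\ne0$ then $g(S\oplus W/S)\ne0$.
\end{lemma}

\begin{proof}
Let $u_t$ act as $t$ on each $S_x$ and as $1$ on a complement. Then
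$g(u_tW)=t^{-\sigma(\delta)}g(W)$, and as $t\to0$, $u_tW$ tends to a
representation isomorphic to $S\oplus W/S$.
\end{proof}

A representation $W$ with $\sigma(\dim W)=0$ is \emph{$\sigma$-semistable} if
$\sigma(\dim S)\le0$ for every subrepresentation $S$. It is
\emph{$\sigma$-stable} if moreover $W\ne0$ and the inequality is strict for
$S\ne0,W$. We use the following three known results.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem~5.4]{Schofield})} For all dimension vectors,
$\hom(\alpha,\beta)=\max_{\delta\in\Sub(\beta)}\eu\alpha\delta$.
\item \textup{(\cite{DW,SVdB})} Suppose that every $\beta_x$ is positive, that
$\alpha$ is a dimension vector with $\eu\alpha\beta=0$, and that
$\sigma=\eu{\alpha}{-}$. Then $\SI_\sigma$ is spanned by the polynomials
$W\mapsto\det\partial_{V,W}$ for $V\in R(\alpha)$.
\item \textup{(\cite{King})} Pairwise non-isomorphic direct sums
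$W_1,\ldots,W_k\in R(\beta)$ of $\sigma$-stable representations define distinct
points of $\operatorname{Proj}\bigoplus_{t\ge0}\SI_{t\sigma}$. Hence for some
$t\ge1$ there is an element of $\SI_{t\sigma}$ vanishing at $W_2,\ldots,W_k$ but
not at $W_1$.
\end{enumerate}
\end{theorem}

\subsection{Positions of subspaces}\label{subsec:positions}

Let $G^0,\ldots,G^n$ be complete flags in $\C^e$. The \emph{position} of a subspace
$S$ of codimension $s$ is the tuple $(J_1,\ldots,J_n;J)$ of $s$-subsets of $[e]$
defined by
\[ J_i=\{k: S\cap G^i_k=S\cap G^i_{k-1}\},\qquad
J=\{e+1-k: S\cap G^0_k=S\cap G^0_{k-1}\}. \]
Prescribing $J_i$ defines a Schubert cell whose closure has the class labelled by
$\tau(J_i)$. Prescribing $J$ gives the class dual to that labelled by $\tau(J)$.
Kleiman transversality therefore gives the following standard fact; see
\cite{FultonSurvey}.

\begin{lemma}\label{lem:schubert}
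For general flags, a subspace in position $(J_1,\ldots,J_n;J)$ exists if and only
if $s_{\tau(J_1)}\cdots s_{\tau(J_n)}$ has a constituent $s_\xi$ with
$\xi\subseteq\tau(J)$.
\end{lemma}

\section{A model for the stable multiplicities}\label{sec:model}

\subsection{The star-shaped quiver}\label{subsec:star}

Choose $d\ge2$ so that $\mu,\lambda,\rho,\kappa$ have at most $d$ parts. From now
on $Q$ has arms $(i,1)\to(i,2)\to\cdots\to(i,d)$ for $0\le i\le n$, with all the
vertices $(i,d)$ identified to a central vertex $*$. We take $\beta_{(i,k)}=k$ and
write $E=\C^d$ for the central space. The group $S_n$ acts on $R(\beta)$ by
permuting the arms $1,\ldots,n$.

The \emph{steps} of a dimension vector $\delta$ are the differences
$\delta_{(i,k)}-\delta_{(i,k-1)}$, where $\delta_{(i,0)}=0$. If they all lie in
$\{0,1\}$ we say that $\delta$ has \emph{unit steps}. Every weight can be written
as
\begin{equation}\label{eq:weight}
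\sigma(\delta)=\sum_{i=0}^n\sum_{k=1}^d\pi^i_k\,(\delta_{(i,k)}-\delta_{(i,k-1)})
\end{equation}
with $\pi^0,\ldots,\pi^n\in\Z^d$. Its coefficient at a non-central vertex $(i,k)$
is $\pi^i_k-\pi^i_{k+1}$, and we call $\sigma$ \emph{dominant} if all these
coefficients are non-negative. Let $\sigma_{(\mu,\lambda)}$ be the dominant weight
given by $\pi^0=(-\lambda_d,\ldots,-\lambda_1)$ and $\pi^1=\cdots=\pi^n=\mu$. It
vanishes on $\beta$. The next lemma is the construction of \cite{DW}, keeping
track of $S_n$.

\begin{lemma}\label{lem:model}\leavevmode
\begin{enumerate}
\item The multiplicity of $\chi^\nu$ in $\SI_{\sigma_{(\mu,\lambda)}}$ is
$\langle s_\nu\circ s_\mu,s_\lambda\rangle$.
\item We have $\SI_\sigma\ne0$ if and only if $\sigma$ is dominant,
$\sigma(\beta)=0$ and $\sigma\le0$ on $\Sub(\beta)$. In this case
$\sigma=\eu{\alpha}{-}$ for a dimension vector $\alpha$. Also $\SI_0=\C$.
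\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nabla^\xi$ denote the Schur functor. By the Cauchy formula, the polynomials
on one arm that are invariant under $\SL_1\times\cdots\times\SL_{d-1}$ form the
$\GL(E)$-module $\bigoplus_{\ell(\xi)<d}\nabla^\xi(E^*)$, and the summand labelled
$\xi$ has weight $\xi_k-\xi_{k+1}$ at the $k$th vertex. So $\SI_\sigma=0$ unless
$\sigma$ is dominant, and then
$\SI_\sigma\cong\bigl(\bigotimes_i\nabla^{\pi^i}(E^*)\bigr)^{\GL(E)}$. In
particular $\SI_0=\C$, and
\[ \SI_{\sigma_{(\mu,\lambda)}}\cong
\Hom_{\GL(E)}\bigl(\nabla^\lambda(E^*),\nabla^\mu(E^*)^{\otimes n}\bigr), \]
with $S_n$ permuting the tensor factors. Schur--Weyl duality now gives (i).

Let $\sigma$ be dominant with $\sigma(\beta)=0$. Put
$\alpha_{(i,k)}=\pi^i_1-\pi^i_{k+1}$ for $k<d$ and $\alpha_*=\sum_i\pi^i_1$. These
integers are non-negative, the last because $\sum_{i,k}\pi^i_k=0$, and
$\sigma=\eu{\alpha}{-}$. The rest of (ii) follows from
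Theorem~\ref{thm:known}(i) and~(ii).
\end{proof}

A \emph{flag representation} is one whose maps are all injective. We regard its
spaces $W_{(i,k)}$ as subspaces of $W_*$. A general representation whose dimension
vector has unit steps is of this kind: it consists of $n+1$ general complete flags
in $W_*$, with some members repeated. A subspace $S$ of $W_*$ \emph{induces} the
subrepresentation with spaces $S\cap W_{(i,k)}$. Every subrepresentation lies in
the one induced by its central space, and this enlargement does not decrease the
value of any dominant weight.

The complement of the flag representations has codimension $2$ in $R(\beta)$, so
they are dense in any irreducible hypersurface $D$. As there are only finitely
many dimension vectors of subrepresentations, we obtain the following.
\begin{equation}\label{eq:unit}
\parbox{0.82\textwidth}{For each $\delta\in\Sub(D)$ there is $\delta^+\in\Sub(D)$
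with unit steps such that $\sigma(\delta^+)\ge\sigma(\delta)$ for all dominant
$\sigma$.}
\end{equation}

\subsection{Vanishing along a hypersurface}

\begin{lemma}\label{lem:hyper}
If $D\subset R(\beta)$ is an irreducible hypersurface and $\alpha$ is a dimension
vector then $\hom(\alpha,D)=\max_{\delta\in\Sub(D)}\eu\alpha\delta$.
\end{lemma}

\begin{proof}
Let $h=\hom(\alpha,D)$. If $S\subseteq W$ has dimension $\delta$ then
$\dim\Hom(V,W)\ge\dim\Hom(V,S)\ge\eu\alpha\delta$. So $h$ is at least the maximum.

Let $O$ be the dense open subset of $R(\alpha)\times D$ on which
$\dim\Hom(V,W)=h$. The triples $(V,W,\phi)$ with $(V,W)\in O$ and
$\phi\in\Hom(V,W)$ form a vector bundle over $O$. Let $Y$ be its dense open subset
on which every $\phi_x$ has its greatest rank, say $\gamma_x$. Then
\[ \dim Y=\dim R(\alpha)+\dim R(\beta)-1+h. \]
Since $Y$ dominates $O$, we have $\gamma\in\Sub(D)$, and every $V\in R(\alpha)$ has
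a quotient of dimension $\gamma$. We claim that
\begin{equation}\label{eq:claim}
h\le\eu\alpha\gamma+\hom(\alpha,\beta-\gamma).
\end{equation}
This suffices: by Theorem~\ref{thm:known}(i) the right-hand side is
$\eu\alpha{\gamma+\delta'}$ for some $\delta'\in\Sub(\beta-\gamma)$, and
$\gamma+\delta'\in\Sub(D)$.

Let $Z$ be the variety of all triples with $V\in R(\alpha)$, $W\in R(\beta)$ and
$\phi\in\Hom(V,W)$ of rank $\gamma$. The linear maps $\phi_x$ of rank $\gamma_x$
form an irreducible variety of dimension
$\alpha_x\beta_x-(\alpha_x-\gamma_x)(\beta_x-\gamma_x)$. For fixed $\phi$ and an
arrow $a:x\to y$, the image of $(V_a,W_a)\mapsto W_a\phi_x-\phi_yV_a$ consists of
the maps sending $\ker\phi_x$ into $\im\phi_y$. It has dimension
$\alpha_x\beta_y-(\alpha_x-\gamma_x)(\beta_y-\gamma_y)$. Hence $Z$ is a vector
bundle over an irreducible variety, and
\[ \dim Z=\dim R(\alpha)+\dim R(\beta)+\eu\alpha\beta-\eu{\alpha-\gamma}{\beta-\gamma}. \]
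The subset $Z_D$ on which $W\in D$ is defined by one equation, and $Y$ is open in
$Z_D$.

Suppose that $Z_D\ne Z$. Then $\dim Y=\dim Z-1$, and so
\[ h=\eu\alpha\beta-\eu{\alpha-\gamma}{\beta-\gamma}
=\eu\alpha\gamma+\eu\gamma{\beta-\gamma}. \]
As every $V$ has a quotient of dimension $\gamma$, we have
$\eu\gamma{\beta-\gamma}\le\hom(\alpha,\beta-\gamma)$, and \eqref{eq:claim} holds.

Suppose instead that $Z_D=Z$, so $Y$ is open in $Z$. Write $C=W/\im\phi$. The
function $\dim\Hom(V,C)$ is upper semicontinuous on $Z$. Every pair $(V,C)$ of
dimensions $\alpha$ and $\beta-\gamma$ arises, up to isomorphism, by taking
$W=I\oplus C$ for a quotient $I$ of $V$ of dimension $\gamma$. We may therefore
choose $(V,W,\phi)\in Y$ with $\dim\Hom(V,C)=\hom(\alpha,\beta-\gamma)$. With $W$
fixed, the spaces $\Hom(V',W)$ form a vector bundle over a neighbourhood of $V$
in $R(\alpha)$. Extend $\phi$ to a local section and differentiate in an arbitrary
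direction $\dot V$. This gives
\[ (\phi_y\dot V_a)_a=\partial_{V,W}(\dot\phi). \]
Thus the image of $\partial_{V,W}$ contains $\bigoplus_a\Hom(V_x,\im\phi_y)$, and
the map $\Ext(V,\im\phi)\to\Ext(V,W)$ is zero. By the long exact sequence,
$\Ext(V,W)\cong\Ext(V,C)$. Hence
\[ h=\eu\alpha\beta+\dim\Ext(V,C)=\eu\alpha\gamma+\dim\Hom(V,C), \]
which again gives \eqref{eq:claim}.
\end{proof}

For an irreducible semi-invariant $f$, let $\epsilon_f$ be its weight and $D_f$ its
zero set.

\begin{proposition}\label{prop:order}
Suppose that $\SI_\sigma\ne0$. The exponent of the greatest power of $f$ dividing
every element of $\SI_\sigma$ is $\max_{\delta\in\Sub(D_f)}\sigma(\delta)$.
\end{proposition}

\begin{proof}
Write $o(\sigma)$ for the exponent and $h(\sigma)$ for the maximum, and let
$\sigma=\eu{\alpha}{-}$. By Lemma~\ref{lem:hyper}, $h(\sigma)$ is the least corank
of the square matrix $\partial_{V,W}$ for $V\in R(\alpha)$ and $W\in D_f$. Fixing
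$V$ and taking the Smith normal form over the local ring of $D_f$, we see that
$f^{h(\sigma)}$ divides $\det\partial_{V,W}$. So $o(\sigma)\ge h(\sigma)\ge0$ by
Theorem~\ref{thm:known}(ii). If $h(\sigma)=0$ then one of these determinants is
non-zero on $D_f$. Hence $o(\sigma)=0$ if and only if $h(\sigma)=0$.

Now let $o=o(\sigma)\ge1$ and put $\sigma_j=\sigma-(o-j)\epsilon_f$ for $j=0,1$.
Then $\SI_{\sigma_j}=f^{j-o}\SI_\sigma$, so $o(\sigma_j)=j$. By the first
paragraph there is $\delta\in\Sub(D_f)$ with $\sigma_1(\delta)\ge1$, and
$\sigma_0(\delta)\le0$. Therefore $\epsilon_f(\delta)\ge1$ and
$h(\sigma)\ge\sigma_1(\delta)+(o-1)\epsilon_f(\delta)\ge o$.
\end{proof}

\subsection{The limiting module}

Let $(\rho,\kappa)$ be a stable direction. Put $\epsilon=\sigma_{(\rho,\kappa)}$
and $\sigma=\sigma_{(\mu,\lambda)}$. The space $\SI_\epsilon$ is spanned by one
polynomial $F$, on which $S_n$ acts trivially or by the sign. Let
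$F=\prod_ff^{b_f}$ be its factorization into irreducibles, and define
\[ U_N=F^{-N}\SI_{\sigma+N\epsilon},\qquad U=\bigcup_{N\ge0}U_N. \]
Then $U_0\subseteq U_1\subseteq\cdots$ is a chain of $S_n$-modules of rational
functions. By Lemma~\ref{lem:model}(i), $U_N$ has dimension $c_N$ and contains
$\chi^\nu$ with multiplicity $a_N(\nu)$. By unique factorization,
\begin{equation}\label{eq:UN}
U_N=\{g\in U: g\text{ has pole order at most $Nb_f$ along each factor $f$}\}.
\end{equation}
(A zero counts as a pole of negative order.) So $L_\nu$ is the least $N$ for which
$U_N$ contains the $\chi^\nu$-isotypic part of $U$, and $L$ is the least $N$ with
$U_N=U$.

Apply Proposition~\ref{prop:order} to $\epsilon$ and to the weights of the factors
of $F$. It shows that the maximum of $\epsilon$ on $\Sub(D_f)$ is $b_f$, and that
on this set $\epsilon_f\le1$ and $\epsilon_{f'}\le0$ for every other factor $f'$.
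Therefore the set
\[ \Delta_f=\{\delta\in\Sub(D_f):\epsilon(\delta)=b_f\} \]
is non-empty, and
\begin{equation}\label{eq:Delta}
\epsilon_f(\delta)=1,\qquad\epsilon_{f'}(\delta)=0\qquad
(\delta\in\Delta_f,\ f'\ne f).
\end{equation}

\begin{proposition}\label{prop:poles}
Suppose that $U\ne0$. The greatest pole order along $f$ of an element of $U$ is
$P_f=\min_{\delta\in\Delta_f}\bigl(-\sigma(\delta)\bigr)$, and the minimum is
attained by a vector with unit steps. For $N\in\N_0$ we have $N\ge L$ if and only
if $Nb_f\ge P_f$ for every factor $f$.
\end{proposition}

\begin{proof}
If $U_N\ne0$ then, by Proposition~\ref{prop:order}, the greatest pole order along
$f$ in $U_N$ is
\begin{equation}\label{eq:pf}
p_f(N)=\min_{\delta\in\Sub(D_f)}\bigl(N(b_f-\epsilon(\delta))-\sigma(\delta)\bigr).
\end{equation}
All the slopes here are non-negative, and they vanish exactly on $\Delta_f$. So
$p_f$ is weakly increasing and equals $P_f$ for large $N$. The other assertions
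follow from \eqref{eq:unit} and \eqref{eq:UN}.
\end{proof}

\section{Proof of Theorems~\ref{thm:columns} and~\ref{thm:parts}}
\label{sec:explicit}

We treat the two directions together. Let $\rho=(1^r)$. Set $q=1$ if
$\kappa=(n^r)$, and $q=n$ if $\kappa=(1^{nr})$. Both directions are stable, by
Pieri's rule. Take $d>qr$, and note that then $d\ge q+r$. In this section
$\widehat\mu$ is $\mu$ with $\mu_r$ deleted, and $\widehat\lambda$ is $\lambda$
with $\lambda_1,\ldots,\lambda_{q-1}$ and $\lambda_{qr+1}$ deleted. For a tuple
$\J=(J_1,\ldots,J_n;J)$ of subsets of $[d-q]$, put
\[ B_\J(\mu,\lambda)=\sum_{i\le q}\widehat\mu(J_i)+\sum_{i>q}\mu(J_i)-\widehat\lambda(J). \]
For any representation $W$ of $Q$, summing the maps along the arms gives
\[ \Phi_W:W_{(0,d-qr)}\oplus W_{(1,r)}\oplus\cdots\oplus W_{(q,r)}\to W_*. \]
On $R(\beta)$ this is a square matrix, and $f=\det\Phi_W$ is a non-zero
semi-invariant of weight
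\[ \epsilon_f(\delta)=\delta_{(0,d-qr)}+\delta_{(1,r)}+\cdots+\delta_{(q,r)}-\delta_*. \]

The polynomial $f$ is irreducible. Indeed, a factor and its cofactor both have
dominant weights. So, away from $*$, the weight of a factor is $1$ on a subset of
the $q+1$ vertices above and $0$ elsewhere. Since the weight vanishes on $\beta$,
the dimensions at the vertices in this subset sum to a multiple of $d$. The subset
is therefore empty or everything, and the factor or its cofactor lies in
$\SI_0=\C$.

Comparing weights, we may take $F=f$ when $q=n$. When $q=1$ we may take $F$ to be
the product of the $n$ distinct images of $f$ under $S_n$, and these all have the
same $P_f$, by symmetry. In both cases $b_f=1$, and if $U\ne0$ then
$L=\max(0,P_f)$.

\begin{proposition}\label{prop:horn}
$P_f$ is the least value of $B_\J(\mu,\lambda)$ over the Horn tuples $\J$ of
subsets of $[d-q]$ such that $B_\J(\rho,\kappa)=-1$.
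\end{proposition}

\begin{proof}
Let $k_0=d-qr$, let $k_i=r$ for $1\le i\le q$, and let $k_i=d$ for $i>q$; the last
case arises only if $q=1$. Each set $I_i=\{k_i\}\cup\{d-q+2,\ldots,d\}$ has $q$
elements. Define a dimension vector by $\eta_{(i,k)}=|I_i\cap[k]|$.

We first show that $\eta\in\Sub(D_f)$. Let $W\in D_f$ be a flag representation.
Since $\Phi_W$ is singular, there are linearly dependent lines, one in each
$W_{(i,k_i)}$ for $0\le i\le q$. They lie in a $q$-dimensional subspace $S$ of $E$.
The intersection $S\cap W_{(i,k)}$ is non-zero for $k\ge k_i$, and always has
dimension at least $q+k-d$. So it has dimension at least $\eta_{(i,k)}$. Choosing
nested subspaces of these intersections gives a subrepresentation of dimension
$\eta$.

Let $W'$ be a general representation of dimension $\beta-\eta$. It consists of
$n+1$ general complete flags in $\C^{d-q}$. Let $\delta'(\J)$ be the dimension
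vector induced by a subspace in position $\J$, and put
$\delta(\J)=\eta+\delta'(\J)$. On arm $i\ge1$, the non-zero steps of
$\beta-\delta(\J)$ are at the images of the elements of $J_i$ under the increasing
bijection $[d-q]\to[d]\setminus I_i$. The same holds on arm $0$ for the reflection
of $J$ in $[d-q]$. The entries of $\pi^0$ indexed by $I_0$ are $-\lambda_{qr+1}$
and $-\lambda_{q-1},\ldots,-\lambda_1$. Since $\sigma$ and $\epsilon$ vanish on
$\beta$, it follows from \eqref{eq:weight} that
\begin{equation}\label{eq:B}
-\sigma(\delta(\J))=B_\J(\mu,\lambda),\qquad
-\epsilon(\delta(\J))=B_\J(\rho,\kappa).
\end{equation}
If $\J$ is a Horn tuple then $\delta'(\J)\in\Sub(\beta-\eta)$ by
Lemma~\ref{lem:schubert}, and so
\begin{equation}\label{eq:inSub}
\delta(\J)\in\Sub(D_f).
\end{equation}
Hence $B_\J(\rho,\kappa)\ge-1$ for every Horn tuple, and when equality holds we
have $P_f\le B_\J(\mu,\lambda)$.

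Conversely, let $\delta\in\Delta_f$. Let $H$ be a general representation of
dimension $\eta$ and let $W=H\oplus W'$. The map $\Phi_H$ is the sum of $q+1$
general lines in $\C^q$. Its kernel is spanned by one vector, whose components
span $H_*$. The map $\Phi_{W'}$ is injective, being the sum of general subspaces of
$\C^{d-q}$ of total dimension $d-q-1$. So $W\in D_f$ and $\ker\Phi_W=\ker\Phi_H$.

Let $T\subseteq W$ be a subrepresentation of dimension $\delta$. By
\eqref{eq:Delta} we have $\epsilon_f(\delta)=1$, so $\Phi_T$ is not injective. It
follows that $T_*\supseteq H_*$, and so $T_*=H_*\oplus S$ for a subspace $S$ of
$W'_*$. Let $\J$ be the position of $S$. The subrepresentation induced by $T_*$ has
dimension $\delta(\J)$ and contains $T$. By \eqref{eq:B},
\[ B_\J(\mu,\lambda)\le-\sigma(\delta),\qquad B_\J(\rho,\kappa)\le-1. \]
By Lemma~\ref{lem:schubert}, $\prod_is_{\tau(J_i)}$ has a constituent $s_\xi$ with
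$\xi\subseteq\tau(J)$. Replace $J$ by the set $J'$ of the same size with
$\tau(J')=\xi$. This weakly lowers each element of $J$, so it preserves both
inequalities, and it produces a Horn tuple. As shown above, the second inequality
is then an equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:columns}]
Take $q=1$. Then $\widehat\rho=(1^{r-1})$ and $\widehat\kappa=(n^r)$, so the
equation $B_\J(\rho,\kappa)=-1$ is the condition in the theorem.
Propositions~\ref{prop:poles} and~\ref{prop:horn} give the result with the minimum
taken over subsets of $[d-1]$. This holds for every admissible $d$, so the minimum
may also be taken over subsets of $\N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parts}]
Take $q=n$. A transposition of two arms multiplies $F=f$ by $(-1)^r$, so
$\nu^{(N)}$ is $\nu'$ if $Nr$ is odd and $\nu$ otherwise. The involution
$s_\xi\mapsto s_{\xi'}$ sends $s_\nu\circ s_\xi$ to $s_\nu\circ s_{\xi'}$ or to
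$s_{\nu'}\circ s_{\xi'}$, according as $|\xi|$ is even or odd
\cite[I.8, Example~1]{Macdonald}. Hence the sequence in the theorem is the sequence
$a_N(\nu)$ (for $m$ even) or $a_N(\nu')$ (for $m$ odd) attached to the pair
$(\mu',\lambda')$. Now $\widehat\rho=(1^{r-1})$ and
$\widehat\kappa=(1^{n(r-1)+1})$, and we conclude as before.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}

Since $U\ne0$, we have $c_L=c_{L+1}\ne0$. Suppose conversely that
$c_N=c_{N+1}\ne0$. Then $U_N=U_{N+1}\ne0$, so $p_f(N)=p_f(N+1)$ for each factor $f$
of $F$. By \eqref{eq:pf}, $p_f$ is concave as well as weakly increasing. It is
therefore constant from $N$ onwards, and $P_f=p_f(N)\le Nb_f$. By
Proposition~\ref{prop:poles}, $N\ge L$.

For the bound, write $P_f=-\sigma(\delta)$ where $\delta$ has unit steps. By
\eqref{eq:weight}, this is a sum of parts of $\lambda$ with distinct indices, minus
a sum of parts of $\mu$. So $P_f\le mn$ for every $f$, and $L\le mn$. \qed

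\begin{remark}\label{rem:directions}
Suppose that $|\kappa|=n|\rho|$ but $(\rho,\kappa)$ is not a stable direction. If
$\SI_\epsilon=0$ then, by Lemma~\ref{lem:model}(ii), $\epsilon(\delta)>0$ for some
$\delta\in\Sub(\beta)$, and so $c_N=0$ for large $N$. Otherwise $\SI_\epsilon$
contains independent elements $F_1$ and $F_2$. If
$0\ne g\in\SI_{\sigma+N\epsilon}$ then the products $gF_1^jF_2^{t-j}$ are
independent, so $c_{N+t}>t$.
\end{remark}

We can now say exactly when the first inequality in \cite[Theorem~1.2]{dBPW} is an
equality for all $\nu$.

\begin{corollary}\label{cor:test}
Suppose that $s_\lambda$ appears in $s_\mu^n$, and define $\widehat\mu$ and
$\widehat\lambda$ as in Theorem~\ref{thm:columns}. There exists $\nu\in\Par(n)$
with
\[ \langle s_\nu\circ s_{\mu+(1^r)},s_{\lambda+(n^r)}\rangle
>\langle s_\nu\circ s_\mu,s_\lambda\rangle \]
if and only if $s_{\widehat\mu+(1^{r-1})}\,s_{\mu+(1^r)}^{n-1}$ has a constituent
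$s_\xi$ with $\xi\supseteq\widehat\lambda+(n^r)$.
\end{corollary}

\begin{proof}
Fulton \cite{FultonMajorized} proved the following for partitions
$\xi^1,\ldots,\xi^n,\zeta$ with at most $e$ parts: the inequality
$\zeta(J)\le\sum_i\xi^i(J_i)$ holds for all Horn tuples of subsets of $[e]$ if and
only if $\prod_is_{\xi^i}$ has a constituent $s_\xi$ with $\xi\supseteq\zeta$ and
$\ell(\xi)\le e$. Work in \S\ref{sec:explicit} with $q=1$, and with $d$ so large
that the restriction on $\ell(\xi)$ is vacuous for $e=d-1$. We must then show that
$U_0\ne U_1$ if and only if $B_\J(\mu+\rho,\lambda+\kappa)\ge0$ for all Horn
tuples.

If $U_0\ne U_1$ then some element of $\SI_{\sigma+\epsilon}$ is not divisible by
$F$. By symmetry, some element is not divisible by $f$. The inequalities now follow
from Proposition~\ref{prop:order}, \eqref{eq:B} and \eqref{eq:inSub}. Conversely,
by Proposition~\ref{prop:horn}, the inequalities imply that $L\ge1$. Since
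$c_0\ne0$, Theorem~\ref{thm:general} gives $c_0\ne c_1$.
\end{proof}

\begin{remark}\label{rem:poly}
A product of Schur functions has a constituent containing $\zeta$ if and only if it
shares a constituent with $s_\zeta s_{(1)}^k$, where $k$ is the difference in
degrees. So the hypothesis and the criterion in the corollary each ask for an
invariant in a tensor product of irreducible representations. As a product of
Schur functions is a skew Schur function, each is the positivity of a single
Littlewood--Richardson coefficient. This can be tested in polynomial time
\cite{DLM}. By Theorem~\ref{thm:general}, running these tests for $0\le N\le mn$
computes the threshold in Theorem~\ref{thm:columns} in polynomial time from unary
input.
\end{remark}

\section{Proof of Theorem~\ref{thm:single}}

We write $x=(\mu,\lambda)$ and show the dependence on $x$ in $\sigma_x$, $U(x)$,
$P_f(x)$ and $L(x)$. Note that $U(x)U(y)\subseteq U(x+y)$. Let $\Lambda$ be the
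lattice of all $x\in\Z^d\times\Z^d$ with $\sigma_x(\beta)=0$, and let
$\Sigma\subseteq\Lambda$ be the set of pairs of partitions with $U(x)\ne0$. Since
$\epsilon\le0$ on $\Sub(\beta)$, Lemma~\ref{lem:model}(ii) shows that a pair of
partitions in $\Lambda$ lies in $\Sigma$ if and only if $\sigma_x(\delta)\le0$ for
all $\delta\in\Sub(\beta)$ with $\epsilon(\delta)=0$. So $\Sigma$ is the set of
lattice points of a rational polyhedral cone.

There is nothing to prove when $L(x)=0$. By Proposition~\ref{prop:poles}, the other
$x$ are covered by finitely many subsets $\Gamma$ of $\Sigma$ of the following
kind. Each $\Gamma$ is the set of lattice points of a rational polyhedral cone, and
there are a factor $f$ and a vector $\delta\in\Delta_f$ with unit steps such that
\[ P_f(x)=-\sigma_x(\delta)\ge0,\qquad L(x)=\lceil P_f(x)/b_f\rceil
\qquad(x\in\Gamma). \]
Fix such $\Gamma$, $f$ and $\delta$. By Gordan's lemma the monoid $\Gamma$ has
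finitely many generators $y_1,\ldots,y_l$. By \eqref{eq:UN}, if a
$\chi^\nu$-isotypic element of $U(x)$ has pole order $p$ along $f$, then
$L_\nu(x)\ge p/b_f$. All three parts are proved by constructing such elements.

For $x\in\Gamma$ and $g\in U(x)$, put $\overline g=f^{P_f(x)}g$. This function is
regular wherever the other factors of $F$ are non-zero. It is non-zero on $D_f$
exactly when $g$ has pole order $P_f(x)$. The operation $g\mapsto\overline g$ is
multiplicative, because $P_f$ is linear on $\Gamma$.

\begin{lemma}\label{lem:squares}
If $y\in\Gamma$ then $U(2y)$ contains an $S_n$-invariant with pole order $P_f(2y)$
along $f$.
\end{lemma}

\begin{proof}
By \eqref{eq:Delta} and Lemma~\ref{lem:degenerate}, $D_f$ is exactly the set of
representations having a subrepresentation of dimension $\delta$. It is therefore
the image under $\GL(\beta)$ of a coordinate subspace of $R(\beta)$, and its real
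points are Zariski dense. In particular we may take $f$ to be real. Every space
$\SI_\sigma$ is spanned by real polynomials, so we may take $F$ to be real and
choose a real $g\in U(y)$ with pole order $P_f(y)$. Then
$\sum_{w\in S_n}(\overline{wg})^2$ is positive at a general real point of $D_f$. So
$\sum_w(wg)^2$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}\textup{(ii)} and \textup{(iii)}]
If $x\in\Gamma$ has even parts then $x/2\in\Gamma$, and (iii) is immediate from
Lemma~\ref{lem:squares}.

For (ii), let $X$ be the set of $z\in\N_0^l$ such that $\chi^\nu$ appears in
$U(\sum_jz_jy_j)$. By Dickson's lemma, the elements of $X$ in each residue class
modulo $2$ have finitely many minimal members. Hence there is a finite set of
points $x_0\in\Gamma$, with $\chi^\nu$ appearing in each $U(x_0)$, such that every
$x\in\Gamma$ with $\chi^\nu$ in $U(x)$ has the form $x_0+2y$ with $y\in\Gamma$. Fix
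a non-zero $\chi^\nu$-isotypic element in each $U(x_0)$. Choose $K\in\N_0$ so that
each has pole order at least $P_f(x_0)-K$ along $f$. Multiplying by the invariant
from Lemma~\ref{lem:squares} gives a $\chi^\nu$-isotypic element of $U(x)$ with
pole order at least $P_f(x)-K$. Thus $L_\nu(x)\ge L(x)-K$. Finally take the
greatest $K$ over the finitely many $\Gamma$ and $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}\textup{(i)}]
We may suppose that $\Gamma$ spans $\Lambda\otimes\R$, since otherwise it lies in
a hyperplane. Choose $g_j\in U(y_j)$ with pole order $P_f(y_j)$. The functions
$\overline{g_j}$ and the factors $f'\ne f$ of $F$ are non-zero at a general point of
$D_f$. By \eqref{eq:Delta}, their weights vanish on $\delta$. Apply
Lemma~\ref{lem:degenerate} to the $f'$ and to the numerators of the
$\overline{g_j}$. It shows that all these functions are defined and non-zero at
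\[ W=S\oplus C\in D_f, \]
where $S\in R(\delta)$ and $C\in R(\beta-\delta)$ are general. Fix such a $W$; it
is a flag representation. Both summands are non-zero, as $\epsilon(\delta)\ne0$.
Taking products, for each $y\in\Gamma$ we obtain $g_y\in U(y)$ with
$\overline{g_y}(W)\ne0$.

\emph{Step 1: $S$ and $C$ are stable.} Let
$\theta_x=\sigma_x-\sigma_x(\delta)\epsilon/b_f$, which vanishes on $\delta$ and
$\beta$. Avoiding finitely many hyperplanes, choose $x_1\in b_f\Gamma$ with two
properties. First, each of its two partitions has $d$ distinct entries. Second, for
every dimension vector $\gamma\le\beta$, if $\theta_{x_1}(\gamma)=0$ then
$\theta_x(\gamma)=0$ for all $x\in\Lambda$. Put $\theta=\theta_{x_1}$ and
$N=P_f(x_1)/b_f=L(x_1)$. Then $F^Ng_{x_1}\in\SI_\theta$ is non-zero at $W$, so $W$
is $\theta$-semistable by Lemma~\ref{lem:degenerate}.

Let $T$ be a subrepresentation of $S$ whose dimension vector $\gamma$ satisfies
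$\theta(\gamma)=0$. The coefficients of $\theta$ at the non-central vertices are
positive, so by semistability $T$ is induced by $T_*$. By the choice of $x_1$ there
are constants $A$ and $A'$ with
\[ \sigma_x(\gamma)=A\sigma_x(\delta)+A'\sigma_x(\beta)
\qquad\text{for all }x\in\R^d\times\R^d. \]
Comparing the coefficients of the $\lambda_k$, each step of $\gamma$ on arm $0$ is
$A+A'$ or $A'$, according as the corresponding step of $\delta$ is $1$ or $0$. But
$\gamma$ has unit steps, and these are zero wherever those of $\delta$ are. Hence
$\gamma_*$ is $0$ or $\delta_*$, and $T$ is $0$ or $S$. So $S$ is $\theta$-stable.
The same argument with $\beta-\delta$ in place of $\delta$ shows that $C$ is
$\theta$-stable.

\emph{Step 2: the translates $wW$, for $w\in S_n$, are pairwise non-isomorphic.}
Since $\theta$ is $S_n$-invariant, $wS$ and $wC$ are stable. The dimension vectors
of $S$ and $C$ differ on arm $0$. So if $wW\cong W$ then $wS\cong S$ and
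$wC\cong C$. One of $S$ and $C$ consists of general complete flags $G^0,\ldots,G^n$
in $\C^s$, where $s\ge d/2$. We obtain an element of $\GL_s$ that fixes $G^0$ and
permutes $G^1,\ldots,G^n$ according to $w$.

If $n\ge3$ then $s\ge2$. The lines $G^i_{s-1}\cap G^0_2$ give general points
$z_1,\ldots,z_n$ of the affine line $\mathbf{P}(G^0_2)\setminus\{G^0_1\}$. The
ratios $(z_i-z_j)/(z_i-z_k)$ are affine invariants, and differ for different
ordered triples of distinct indices. So $w=1$. If $n=2$ then $s\ge3$, and the three
flags induce general flags $\C v_i\subset\ker\psi_i$ on $G^0_3$. The invariant
\[ \frac{\psi_0(v_1)\psi_1(v_2)\psi_2(v_0)}{\psi_0(v_2)\psi_1(v_0)\psi_2(v_1)} \]
is inverted by exchanging $1$ and $2$, and is not $\pm1$. So again $w=1$.

\emph{Step 3: projection to an isotypic part.} By Theorem~\ref{thm:known}(iii)
there are $t\ge1$ and $h\in\SI_{t\theta}$ such that $h(W)\ne0$ and $(wh)(W)=0$ for
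all $w\ne1$. Let $x=tx_1+y$ with $y\in\Gamma$, and put $g=F^{-tN}hg_y\in U(x)$.
Then $\overline g(W)\ne0$ and $\overline{wg}(W)=0$ for $w\ne1$. For any
$\nu\in\Par(n)$, the element $g^\nu=\sum_w\chi^\nu(w)\,wg$ is $\chi^\nu$-isotypic,
and
\[ \overline{g^\nu}(W)=\chi^\nu(1)\,\overline g(W)\ne0. \]
So $g^\nu$ has pole order $P_f(x)$, and $L_\nu(x)=L(x)$.

It remains to locate the points of $\Gamma$ outside $tx_1+\Gamma$. Define $\Gamma$
in $\Lambda$ by finitely many inequalities $\varphi\ge0$, where each $\varphi$ is a
non-zero integral linear form. Any such point $x$ satisfies
$0\le\varphi(x)<\varphi(tx_1)$ for one of these forms, and so lies on one of
finitely many affine hyperplanes.
\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

Fischer and Ikenmeyer \cite{FI} proved that, given $n$ and $\xi\in\Par(3(n-1))$ in
unary, it is NP-hard to decide whether
$\langle s_{(n-1)}\circ s_{(3)},s_\xi\rangle>0$. From such an instance define
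$a=3n$ and
\[ \mu=(a,3),\qquad\zeta=(a+1,\xi_1,\xi_2,\ldots),\qquad
\lambda=\bigl((n-1)a+2,\zeta_1,\zeta_2,\ldots\bigr). \]
Let $b_N=\langle s_{(n)}\circ s_{\mu+(N)},s_{\lambda+(nN)}\rangle$. Since
$\lambda_2-\mu_1=1$, the sequence $b_N$ is constant for $N\ge1$ by \eqref{eq:new}.
It therefore suffices to prove that
\begin{equation}\label{eq:jump}
b_1-b_0=\langle s_{(n-1)}\circ s_{(3)},s_\xi\rangle.
\end{equation}

Let $G$ be a homogeneous symmetric function of degree $k+|\zeta|$, where
$k\ge\zeta_1$. Expanding the Jacobi--Trudi determinant along its first row shows
that $\langle G,s_{(k)\sqcup\zeta}\rangle$ is the coefficient of $s_\zeta(y)$ in
$G(1,y_1,y_2,\ldots)\prod_i(1-y_i)$. By the branching rule, $s_{(a,3)}(1,y)=A$ and
$s_{(a+1,3)}(1,y)=A+B$, where
\[ A=\sum_{i=3}^a\sum_{j=0}^3s_{(i,j)}(y),\qquad B=\sum_{j=0}^3s_{(a+1,j)}(y). \]
So $b_1-b_0$ is the coefficient of $s_\zeta(y)$ in
\[ \prod_i(1-y_i)\,\sum_{j=1}^n(s_{(n-j)}\circ A)(s_{(j)}\circ B). \]
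The terms of least degree in $A$ and $B$ are $s_{(3)}$ and $s_{(a+1)}$, and
$a+1>3$. Hence the component of least degree in this expression is
$(s_{(n-1)}\circ s_{(3)})\,s_{(a+1)}$, and its degree is $|\zeta|$. The only way to
remove a horizontal strip of size $a+1=\zeta_1$ from $\zeta$ leaves $\xi$. Pieri's
rule now gives \eqref{eq:jump}. \qed

\end{document}
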